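# A tightly trapped fermion cloud in a Stark potential does not thermalize

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a compact cloud of $N$ interacting fermions ($t$-$V$ model) released into a purely linear potential, taking infinite time before large $N$. On the infinite lattice we prove that the cloud has an $N$-independent overlap with one exact eigenstate, so its effective dimension stays bounded. This holds for almost every $V$ at strong tilt, and for most large $|V|$ at any tilt. For every tilt and almost every $V$, on chains of length up to $N^{2-\delta}$, the mean number of pieces into which the cloud breaks is bounded uniformly in time and in $N$. The diagonal entropy is then $O(\ln N)$. No disorder or curvature is added, and nothing is assumed about level statistics.

*Introduction—* An isolated many-body system is expected to lose the memory of its initial state. A linear potential opposes this, since a single particle on a tilted lattice only performs Bloch oscillations. Whether the memory survives interactions is the question of Stark many-body localization [1].

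Ribeiro, Lazarides and Haque [2] considered an initially trapped cloud. They argued that it remains localized and yet thermalizes within a subspace whose effective dimension $d_{\rm eff}$ grows with $N$. Their evidence was numerical, for a few particles. Doggen, Gornyi and Polyakov [3] argued from simulations and energy conservation that a filled block survives for at least exponentially long times. They left open whether it eventually melts. Related numerics appear in [4].

The rigorous results we know of do not reach large $N$. De Roeck, Hannani, Lerose and Vandenbosch [5] proved that the spectrum is pure point for each fixed $N$, without control of the dependence on $N$. Shang, Kim and Kuwahara [6] proved confinement at all times on a half-line, where the dipole moment is bounded below, with $N$-dependent constants. A cloud on the full line has two edges. Energy conservation allows it to melt, because one edge can pay for the other.

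In this work we prove that a tightly trapped cloud nevertheless fails to thermalize, with bounds uniform in time and in $N$. This strengthens the localization claim of [2] and shows that its thermalization scenario fails in the tight-trapping limit. It also extends the two-wall stability of [3] to infinite time. Complete proofs are in the Supplemental Materials.

*Model—* As in [2], with $J,E>0$,
$$
H=-\frac J2\sum_j(c_j^\dagger c_{j+1}+{\rm h.c.})+E\sum_j j\,n_j+V\sum_j n_jn_{j+1}.
$$
The initial state is the block $\Omega=c_1^\dagger\cdots c_N^\dagger|0\rangle$, the strong-trap limit of [2].

Let $x_1<\dots<x_N$ be the occupied sites. The displacements $y_i=x_i-i$ form a nondecreasing sequence. Up to a constant,
$$
H=T+E\sum_i y_i-VQ,\qquad Q=\sum_{i<N}\mathbf 1(y_{i+1}>y_i),\tag{1}
$$
where $T$ changes one $y_i$ by $\pm1$ with amplitude $-J/2$. The operator $Q$ counts the gaps in the cloud. It vanishes only on $\Omega$ and its translates.

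*The two edges—* The positive displacements form a Young diagram $\lambda$, and the absolute values of the negative ones form a diagram $\mu$. This description of a domain wall is well known [7]. It embeds the $N$-particle space isometrically in $\ell^2(\mathbb Y)\otimes\ell^2(\mathbb Y)$, where $\mathbb Y$ is the set of diagrams, with $\Omega=(\emptyset,\emptyset)$.

Let $A$ add a box in all possible ways, let $|\lambda|$ be the number of boxes, and let $q(\lambda)$ be the number of distinct row lengths. An isolated right edge has the Hamiltonian
$$
h(V)=-\tfrac J2(A+A^\dagger)+E|\lambda|-Vq(\lambda).\tag{2}
$$
The left edge has $-E$ in place of $E$, and is equivalent to $-h(-V)$ through the sign change $(-1)^{|\mu|}$. Both have discrete spectrum. We write $H_e$ for their sum and $Q_e=q(\mu)+q(\lambda)$. These operators do not depend on $N$.

*Long-time behavior on the infinite lattice—* Let $d_{\rm eff}^{-1}=\sum_z\|P_z\Omega\|^4$, where $P_z$ are the eigenprojections of $H$.

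**Theorem 1.** *Fix $J,E>0$. The following holds for almost every $V$. Let $\varphi$ be a product of normalized eigenvectors of the two edges, with $k=\langle Q_e\rangle_\varphi<1$. For all sufficiently large $N$, the Hamiltonian on $\mathbb Z$ has a normalized eigenvector $u$ with*
$$
\|u-\varphi\|\le N^{-N/14}.
$$
*Consequently, as $N\to\infty$,*
$$
d_{\rm eff}\le(1-k)^{-2}+o(1),\qquad \inf_{t\in\mathbb R}\big|\langle\Omega,e^{-iHt}\Omega\rangle\big|\ge1-2k-o(1).\tag{3}
$$

To obtain (3), note that $Q_e\ge1$ away from $\Omega$, so $p=|u(\Omega)|^2\ge1-k-o(1)$. Then $d_{\rm eff}\le p^{-2}$, and the return amplitude has modulus at least $2p-1$.

The hypothesis concerns only single edges, and we verify it in two regimes.

**Proposition 2.** *A state $\varphi$ with $k<1$ exists in each of the following cases.*

*(a) If $E>|V|+\sqrt2J$, with $k\le2J^2/(E-|V|)^2$.*

*(b) At any tilt, for all large $|V|$ outside a set of finite Lebesgue measure, with $k=O(J^2/V^2)$.*

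When $k$ is small, a large cloud is therefore found in its exact initial configuration with probability $1-O(k)$ at every time.

*Long-time behavior at arbitrary tilt—* At weak tilt and weak interaction the edges are broad, and $k<1$ may fail. The cloud still does not thermalize. Let $\kappa(V)$ be the infinite-time average of $\langle q\rangle$ under $h(V)$, starting from $\emptyset$.

**Theorem 3.** *Fix $J,E>0$ and $0<\delta<1$. Consider open chains of length $L\le N^{2-\delta}$ with at least $N$ empty sites on each side of the block. For almost every $V$ there is a constant $C$, independent of $N$ and of the chain, such that*
$$
\sup_{t\in\mathbb R}\langle Q\rangle_t\le C .
$$
*Moreover $\kappa(\pm V)<\infty$, and*
$$
\lim_{N\to\infty}\ \lim_{\tau\to\infty}\frac1\tau\int_0^\tau\langle Q\rangle_t\,dt=\kappa(V)+\kappa(-V).\tag{4}
$$

At most $(L+1)^{2(Q+1)}$ configurations have $Q$ gaps. Every state therefore has von Neumann entropy at most $\ln N+2(\langle Q\rangle+1)\ln(L+1)$. For the time-averaged state this is $O(\ln N)$.

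The thermal entropy is much larger. On the span of the configurations with $y_{N+1-i}=-y_i$ we have $\|H\psi\|\le N(J+|V|)\|\psi\|$, and there are at least $2^{\lfloor N/2\rfloor}$ such configurations. The energy shell $|H|\le N(J+|V|)$ thus has extensive entropy. Its microcanonical state has $\langle Q\rangle\gtrsim N/\ln N$.

*Outline of the argument—* The edges couple only when holes travel through the block, which has amplitude $N^{-N+o(N)}$. By itself this gives a finite lifetime. Three further steps give infinite time.

First, $Q=-\partial_VH$, so levels with different $\langle Q\rangle$ move apart as $V$ varies. We prove a Hellmann–Feynman theorem for approximate eigenvectors that needs no monotonicity. It applies when the error is smaller than the inverse dimension, which explains the condition $L\le N^{2-\delta}$. Using a parameter to turn approximate eigenvectors into information on exact ones is an idea of Hassell [8].

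Second, a maximum principle for partial dipole moments confines the cloud to a width of about $N^2$ for the relevant times. This still leaves $N^{N+o(N)}$ configurations, slightly too many.

Third, when $k<1$, spectral averaging [9] lowers the error to $N^{-4N/3+o(N)}$. An induction on the chain length then produces an exact eigenvector on $\mathbb Z$.

*Discussion—* Adding particles to a tightly trapped cloud separates its edges, and this suppresses resonances faster than it creates them. The growth of $d_{\rm eff}$ seen at small $N$ in [2], for other initial states, does not carry over to the block in the regimes of Proposition 2.

Several cases remain open. Theorem 1 does not control the weight, at most $k+o(1)$, orthogonal to $u$. Outside its hypothesis we reach length $N^{2-\delta}$ but not the infinite lattice. We do not treat loosely trapped clouds or soft-core bosons, and we do not decide any prescribed value of $V$.

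---

# Supplemental Materials

## S.I. Contents

- Section S.II constructs approximate eigenvectors from the edges.
- Section S.III proves the Hellmann–Feynman lemma.
- Section S.IV proves Theorem 3.
- Section S.V proves the confinement estimate.
- Section S.VI proves Theorem 1.
- Section S.VII proves Proposition 2.

The *residual* of $v$ at $z$ is $\|(H-z)v\|$. The chain $(a,b)$ is defined by $-a\le y_1$ and $y_N\le b$, so $L=N+a+b$. Except in Section S.VII, constants and $o(N)$ terms may depend on $J$, $E$ and a bound on $|V|$.

## S.II. Approximate eigenvectors

### A. The edge spectrum

Young's lattice satisfies $A^\dagger A-AA^\dagger=1$ [10]. By induction, $A$ has norm $\sqrt m$ on diagrams of size $m-1$, and $\|A^\dagger\phi\|^2\le\langle\phi,|\lambda|\phi\rangle$. Since also $q\le\sqrt{2|\lambda|}$,
$$
h(V)\ge\tfrac E2|\lambda|-\frac{J^2+2V^2}{E}.\tag{S.1}
$$
There are $e^{O(\sqrt m)}$ diagrams with $|\lambda|\le m$. Hence $h$ has compact resolvent and at most $e^{C\sqrt{1+|e|}}$ eigenvalues below $e$.

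The operators $A$, $A^\dagger$ and $q$ are infinitesimally bounded relative to $|\lambda|$. So $h(V)$ is a self-adjoint holomorphic family of type (A) with compact resolvent. Such a family has a complete orthonormal system of eigenvectors which, together with their eigenvalues $e_a(V)$, are real-analytic on $\mathbb R$ [11].

Outside a countable set of $V$, two branches agree only if they are identical. Then every normalized eigenvector with eigenvalue $e_a(V)$ has $\langle q\rangle=-e_a'(V)$. A product eigenvector of $H_e$ thus has
$$
\varepsilon(V)=e_b(V)-e_a(-V),\qquad k=-\varepsilon'(V).\tag{S.2}
$$

### B. Factorial decay

Let $\phi$ be a normalized eigenvector of $h$ with eigenvalue $e$. Let $F$ be one of three functions: the number of rows $\ell(\lambda)$, the first row length $\lambda_1$, or $|\lambda|$. Put $P_j=\mathbf 1(F\ge j)$ and $t_j=\|P_j\phi\|$.

Since $F\le|\lambda|$, (S.1) gives $P_j(h-e)P_j\ge\frac E2(j-j_0)P_j$ for an integer $j_0\le C(1+|e|)$. The eigenvalue equation gives
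$$
P_j(h-e)P_j\phi=\tfrac J2P_jA\,\mathbf 1(F=j-1)\phi .
$$
For $F=\ell$ or $\lambda_1$, the operator $P_jA\mathbf 1(F=j-1)$ is a partial isometry. For $F=|\lambda|$ its norm is $\sqrt j$. Iterating, for $j\ge j_0$,
$$
t_j\le\frac{(J/E)^{j-j_0}}{(j-j_0)!}\times
\begin{cases}1,&F=\ell,\ \lambda_1,\\ \sqrt{j!},&F=|\lambda|.\end{cases}\tag{S.3}
$$

### C. Joining the edges

Let $\Pi$ project onto
$$
\Lambda=\{\ell(\mu)+\ell(\lambda)\le N-2,\ \ \mu_1,\lambda_1\le N-1,\ \ |\mu|,|\lambda|\le3N\}.
$$
Let $\Lambda^+$ consist of $\Lambda$ and its neighbors under one hop. Then $|\Lambda^+|=e^{O(\sqrt N)}$.

Every configuration in $\Lambda^+$ has some $y_i=0$, so $Q=Q_e$ there. On vectors supported in $\Lambda$, the operators $H$ and $H_e$ act identically, for any chain with $a,b\ge N$.

Let $H_0$ and $Q_0$ be the compressions of $H_e$ and $Q_e$ to $|\mu|,|\lambda|\le3N$. This space has dimension $e^{O(\sqrt N)}$.

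**Lemma S1.** *Let $\varphi$ be a normalized product eigenvector of $H_e$ with eigenvalue $\varepsilon$, whose two edge eigenvalues have modulus at most $\sqrt N$. Put $f=\Pi\varphi$ and $\xi=(H-\varepsilon)f$. For large $N$, the vector $\xi$ is supported in $\Lambda^+\setminus\{\Omega\}$, and*
$$
\|\varphi-f\|,\ \|\xi\|\le N^{-N+o(N)},\qquad|\langle f,\xi\rangle|\le N^{-2N+o(N)}.
$$
*The truncation $f_0$ of $\varphi$ to the space of $H_0$ satisfies*
$$
\|\varphi-f_0\|,\ \|(H_0-\varepsilon)f_0\|\le N^{-3N/2+o(N)}.
$$

*Proof.* Here $j_0=O(\sqrt N)$. By (S.3) and $1/(m!\,n!)\le2^{m+n}/(m+n)!$, the part of $\varphi$ with $\ell(\mu)+\ell(\lambda)\ge N-2$ has norm at most
$$
\sum_{j=0}^{N-2}t^{\rm left}_j\,t^{\rm right}_{N-2-j}\le\frac{C^N}{(N-2-2j_0)!}=N^{-N+o(N)}.
$$
The parts with $\mu_1\ge N-1$ or $\lambda_1\ge N-1$ obey the same bound. The parts with $|\mu|\ge3N$ or $|\lambda|\ge3N$ have norm at most $N^{-3N/2+o(N)}$.

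Now $\xi=[H_e,\Pi]\varphi$. This commutator involves only hops across the boundary of $\Lambda$, so it acts only on the parts just estimated, and its norm is $O(\sqrt N)$. The same argument applies to $f_0$. Finally $\langle\varphi,\xi\rangle=0$, so $\langle f,\xi\rangle=\langle f-\varphi,\xi\rangle$. ∎

## S.III. Hellmann–Feynman for approximate eigenvectors

**Lemma S2.** *Let $H=X-VQ$ and $\tilde H=\tilde X-V\tilde Q$ be Hermitian families in dimensions $d$ and $\tilde d$, and let $\eta,\theta>0$. There is a set of $V\in\mathbb R$ of measure at most*
$$
20\,d\tilde d\,(1+\ln d\tilde d)\,\eta/\theta
$$
*outside which the following holds. If unit vectors $v,\tilde v$ satisfy $\|(H-z)v\|\le\eta$ and $\|(\tilde H-z)\tilde v\|\le\eta$ for some real $z$, then $|\langle Q\rangle_v-\langle\tilde Q\rangle_{\tilde v}|<\theta$.*

*Proof.* Write $H\otimes1-1\otimes\tilde H=Z+VY$, of dimension $D=d\tilde d$. At an exceptional $V$, the unit vector $w=v\otimes\tilde v$ satisfies $\|(Z+VY)w\|\le2\eta$ and $|\langle w,Yw\rangle|\ge\theta$.

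Set $\Delta=10\eta(1+\ln D)/\theta$. Suppose there are exceptional points $V_0<\dots<V_D$ with spacings at least $\Delta$, and let $w_0,\dots,w_D$ be their vectors. The matrix $M_{ij}=\langle w_i,Yw_j\rangle$ satisfies
$$
(V_i-V_j)M_{ij}=\langle(Z+V_iY)w_i,w_j\rangle-\langle w_i,(Z+V_jY)w_j\rangle .
$$
Hence $|M_{ij}|\le4\eta/(\Delta|i-j|)$ for $i\ne j$, and
$$
\sum_{j\ne i}|M_{ij}|\le8\eta(1+\ln D)/\Delta<\theta\le|M_{ii}|.
$$
So $M$ is strictly diagonally dominant and has rank $D+1$. This is impossible, because the $w_i$ lie in a space of dimension $D$. The exceptional set is therefore covered by $D$ intervals of length $2\Delta$. ∎

## S.IV. Proof of Theorem 3

### A. The exceptional set

Apply Lemma S2 to $H$ and $H_0$, with $\eta=N^{-(1-\delta/2)N}$ and $\theta=1/N$. Since $d=\binom LN\le(eN^{1-\delta})^N$, the exceptional measure is at most $N^{-\delta N/2+o(N)}$. This remains true after a union over the at most $N^4$ chains. By the Borel–Cantelli lemma, almost every $V$ is exceptional for only finitely many $N$. Fix such a $V$.

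Time evolution preserves residuals. For $\varphi$ as in Lemma S1, we may therefore compare the normalizations of $e^{-iHt}f$ and $f_0$. This gives, uniformly in $t$ and in the chain,
$$
\langle e^{-iHt}f,Qe^{-iHt}f\rangle=\langle f_0,Q_0f_0\rangle+O(1/N).\tag{S.4}
$$
The same holds for any fixed finite combination of product eigenvectors with a common eigenvalue.

### B. The bound at all times

Expand $\Omega=\sum_\alpha c_\alpha\varphi_\alpha$ in product eigenvectors, and put $k_\alpha=\langle Q_e\rangle_{\varphi_\alpha}$.

The vector $h^n\emptyset$ is supported on $|\lambda|\le n$, so $\|h^n\emptyset\|\le C^nn!$. An edge eigenvector $\phi$ with eigenvalue $e$ thus has $|e|^n|\phi(\emptyset)|\le C^nn!$ for all $n$. Optimizing over $n$ gives $|\phi(\emptyset)|\le C\exp(-\gamma|e|)$ for some $\gamma>0$. Also $\langle q\rangle_\phi\le C(1+|e|)$ by (S.1).

Together with the eigenvalue count of Section S.II.A, these bounds give
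$$
\sum_\alpha|c_\alpha|\sqrt{1+k_\alpha}<\infty .
$$
They also show that the terms having an edge eigenvalue of modulus above $\sqrt N$ have total norm at most $C\exp(-\gamma\sqrt N/2)$. These terms are negligible because $Q\le N$.

Since $\Omega=\sum_\alpha c_\alpha\Pi\varphi_\alpha$, Eq. (S.4) and the triangle inequality give
$$
\sup_t\|Q^{1/2}e^{-iHt}\Omega\|\le\sum_\alpha|c_\alpha|\sqrt{1+k_\alpha}+o(1).\tag{S.5}
$$
The finitely many remaining values of $N$ are covered by $Q\le N$. This proves the first claim.

### C. The time average

The estimate (S.5) also applies to any tail of the expansion. So does its analogue for the evolution under $H_e$, which shows that $\kappa(\pm V)<\infty$. It therefore suffices to compare the two time averages for a fixed finite part of the expansion.

Group this part as $\sum_\varepsilon\Phi_\varepsilon$, with distinct eigenvalues $\varepsilon$, and put $\psi_\varepsilon(t)=e^{-iHt}\Pi\Phi_\varepsilon$. By (S.4), each diagonal term $\langle\psi_\varepsilon,Q\psi_\varepsilon\rangle$ tends to $\langle\Phi_\varepsilon,Q_e\Phi_\varepsilon\rangle$, uniformly in $t$.

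For $\varepsilon\ne\varepsilon'$, the bounded function $g(t)=\langle\psi_\varepsilon,Q\psi_{\varepsilon'}\rangle$ satisfies $\dot g=i(\varepsilon-\varepsilon')g+O(N\eta)$. The time average of $\dot g$ vanishes, so the time average of $g$ tends to zero as $N\to\infty$.

The limit is thus $\sum_\varepsilon\langle\Phi_\varepsilon,Q_e\Phi_\varepsilon\rangle$, which is the time average under $H_e$. This proves (4). ∎

## S.V. Confinement

Partial dipole moments serve as height variables in dipole-conserving chains [12]. Here we use them together with imaginary-time weights of the kind found in [6, 13].

**Lemma S3.** *Let $N$ be large and let $G\ge N\ln^2N$ be an integer. On the chain $(GN,GN)$, let $P_\partial$ project onto the configurations with $y_1=-GN$ or $y_N=GN$. Then*
$$
\|P_\partial e^{-iHt}\Omega\|\le e^{-G/2}\qquad\text{for }|t|\le e^G .
$$

*Proof.* We use units with $E=1$. The resulting constant factor in $t$ is harmless below.

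Let $T_l$ be the hopping of particle $l$, including its exclusion constraints. Put $q_l=\mathbf 1(y_{l+1}>y_l)$ and $S_i=y_1+\dots+y_i$. Define
$$
K_i=S_i+\sum_{l\le i}T_l-V\sum_{l<i}q_l ,
$$
so that $K_0=S_0=0$ and $K_N=H$.

For $1\le i<N$, all but two pairs of terms commute, and
$$
[H,K_i]=[T_{i+1}-Vq_i,T_i]=:C_i .
$$
The operator $C_i$ is bounded uniformly in $N$ and contains at most two hops. It annihilates configurations with $y_{i+1}-y_i\ge2$, where the two particles move independently and $q_i$ remains $1$.

Next, for $|s|\le2$ and all $i,j$,
$$
\|e^{S_j}e^{-sK_i}e^{sS_i-S_j}\|\le e^{CN}.\tag{S.6}
$$
Indeed, call this operator $Y(s)$. Then $Y(0)=1$ and
$$
Y'=-Y\,e^{S_j-sS_i}(K_i-S_i)e^{sS_i-S_j}.
$$
One hop changes $S_j-sS_i$ by at most $3$, so the factor multiplying $Y$ has norm at most $CN$.

Put $\psi=e^{-iHt}\Omega$ and $a_i(t)=\|e^{-K_i}\psi\|$. By (S.6) with $j=0$ and its adjoint,
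$$
a_i(0)\le e^{CN},\qquad\|e^{-S_i}\psi\|\le e^{CN}a_i .
$$
Both $a_0$ and $a_N$ are constant in time. For $1\le i<N$,
$$
\frac{d}{dt}a_i^2=-i\int_0^2\langle\psi,e^{-sK_i}C_ie^{-(2-s)K_i}\psi\rangle\,ds .
$$
Write the left $\psi$ as $e^{S_{i-1}}(e^{-S_{i-1}}\psi)$ and the right one as $e^{S_{i+1}}(e^{-S_{i+1}}\psi)$. After applying (S.6) on each side, the remaining operator is
$$
e^{S_{i-1}-sS_i}\,C_i\,e^{S_{i+1}-(2-s)S_i}
=\big(e^{S_{i-1}-sS_i}C_ie^{sS_i-S_{i-1}}\big)\,e^{y_{i+1}-y_i}.
$$
It is bounded by a constant, since $C_i$ acts only where $y_{i+1}-y_i\le1$. Therefore
$$
\Big|\frac{d}{dt}a_i^2\Big|\le e^{CN}a_{i-1}a_{i+1}.
$$

Set $b_i=a_ie^{-Gi(N-i)}$. The second difference of $i(N-i)$ is $-2$, so
$$
\Big|\frac{d}{dt}b_i^2\Big|\le e^{CN-2G}b_{i-1}b_{i+1}.
$$
Grönwall's inequality for $\max_ib_i^2$ gives $b_i\le e^{CN}$ for $|t|\le e^G$. Taking $i=1$ yields $\|e^{-y_1}\psi\|\le e^{CN+G(N-1)}$. The part of $\psi$ with $y_1=-GN$ thus has norm at most $e^{CN-G}$.

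The reflection $y_i\mapsto-y_{N+1-i}$, followed by the sign change $(-1)^{S_N}$, fixes $\Omega$ and maps $H(V)$ to $-H(-V)$. This gives the same bound at the other wall. Finally, $2e^{CN-G}\le e^{-G/2}$ for large $N$. ∎

## S.VI. Proof of Theorem 1

By (S.2), countably many choices of the following data cover all cases: a branch $\varepsilon(V)$, a compact interval $I$, and $\sigma>0$ with $k=-\varepsilon'\le1-4\sigma$ on $I$. Fix one choice. Constants may now depend on it.

We prove the conclusion for each large $N$ outside a subset of $I$ of measure at most $e^{-N/3}$. The Borel–Cantelli lemma then gives the theorem.

Put $G_n=2^n\lceil N\ln^2N\rceil$, and let $H^{(n)}$ be the Hamiltonian on the chain $(G_nN,G_nN)$. Its dimension is at most $D_n=(3eG_n)^N$. Note that $D_0=N^{N+o(N)}$, and that $\ln D_{n+1}=o(G_n)$ uniformly in $n$.

### A. Translates of the block

Let $P$ project onto the translates $y\equiv m$ with $m\ne0$. They have diagonal energy $mNE$, also for complex $V$, and $\|PT\|\le J$.

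Suppose $v\perp\Omega$ is a unit vector with $\|P(H-z)v\|\le1$ and $|z|\le C$. Then $\|Pv\|\le(1+J)/(NE-|z|)$. Since $Q\ge1-P$ on $\Omega^\perp$, for large $N$ we obtain
$$
\langle Q\rangle_v\ge1-\sigma .\tag{S.7}
$$

### B. Improving the residual

Let $H'$ be the compression of $H^{(0)}$ to $\Omega^\perp$. Put
$$
r=N^{-4N/3},\qquad M(V)=H'(V)-\varepsilon(V)-ir .
$$
Consider $V=V_1+iV_2$ with $V_1\in I$ and $0\le V_2\le\rho$. For small $\rho$, independent of $N$, the branch $\varepsilon$ is holomorphic near this rectangle and $-\operatorname{Im}\varepsilon\le(1-3\sigma)V_2$.

If $v$ is a unit vector with $\|Mv\|\le1$, then (S.7) gives
$$
-\operatorname{Im}\langle v,Mv\rangle=V_2\langle Q\rangle_v+\operatorname{Im}\varepsilon+r\ge2\sigma V_2+r .
$$
So $M^{-1}$ is holomorphic on the rectangle, with norm at most $\max\{1,(2\sigma V_2+r)^{-1}\}$. Moving the contour from $I$ to the other three sides gives
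$$
\Big\|\int_IM^{-1}dV\Big\|\le C\ln(1/r).
$$
For real $V$ and a configuration $x\ne\Omega$, we have $\operatorname{Im}\langle x,M^{-1}x\rangle=r\|M^{-1}x\|^2$. Summing over $x$ and using Markov's inequality,
$$
r\sum_{x\in\Lambda^+\setminus\{\Omega\}}\|M^{-1}x\|^2\le e^N\tag{S.8}
$$
outside a set of measure at most $e^{-N/2}$.

Take $f$ and $\xi$ from Lemma S1, and put $w=M^{-1}\xi$. By (S.8) and Cauchy–Schwarz, $\|w\|\le N^{-N/3+o(N)}$. The vector $\psi=f-w$ satisfies
$$
(H^{(0)}-\varepsilon)\psi=-irw-\beta\Omega
$$
for some number $\beta$. Pairing this equation with $f$ gives
$$
|\beta|\,|f(\Omega)|\le r\|w\|+|\langle\xi,f\rangle|+\|\xi\|\,\|w\| .
$$
Since $|f(\Omega)|^2\ge1-k\ge4\sigma$, the residual of $\psi$ is at most $N^{-4N/3+o(N)}$.

### C. An eigenvector on the first chain

Apply Lemma S2 to $H^{(0)}$ and $H_0$, with $\eta=N^{-5N/4}$ and $\theta=\sigma$. The exceptional measure is at most $N^{-N/4+o(N)}$.

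Compare with the normalization of $f_0$. Every unit vector in the spectral subspace of $H^{(0)}$ for $[\varepsilon-\eta,\varepsilon+\eta]$ then has
$$
\langle Q\rangle\le k+\sigma+o(1)\le1-2\sigma .
$$
By (S.7), no such vector is orthogonal to $\Omega$. The subspace therefore has dimension at most one.

The distance from $\psi$ to this subspace is at most its residual divided by $\eta$, which is $N^{-N/12+o(N)}$. So $H^{(0)}$ has a normalized eigenvector $u_0$, with eigenvalue $z_0$, such that
$$
\|u_0-\varphi\|\le N^{-N/13},\qquad|z_0-\varepsilon|\le\eta .
$$

### D. Passing to the infinite lattice

For each $n$, apply Lemma S2 to two copies of $H^{(n)}$, with $\eta=r_n:=D_n^{-3}$ and $\theta=\sigma$. The exceptional measures sum to at most $2D_0^{-1/2}$. The total measure excluded so far is below $e^{-N/3}$. Outside the excluded set, the dimension argument of Section C gives:

> **(I)** Suppose $|z-\varepsilon|\le1$ and some unit vector $v$ has $\|(H^{(n)}-z)v\|\le r_n$ and $\langle Q\rangle_v\le1-3\sigma$. Then $H^{(n)}$ has exactly one eigenvalue in $[z-r_n,z+r_n]$, counted with multiplicity.

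Assume inductively that $H^{(n)}u_n=z_nu_n$, with $\|u_n\|=1$, $\|u_n-\varphi\|\le2N^{-N/13}$ and $|z_n-\varepsilon|\le1$. Comparing with $f$ and using $Q\le N$, we get $\langle Q\rangle_{u_n}\le1-3\sigma$ and $|u_n(\Omega)|^2\ge\sigma$. By (I), the eigenvalue $z_n$ is simple, and all others are farther than $r_n$ from it.

Put $\tau=\sqrt{2G_n}/r_n=e^{o(G_n)}$. The operator
$$
e^{-\tau^2(H^{(n)}-z_n)^2/2}=\int\frac{dt}{\sqrt{2\pi}\,\tau}\,e^{-t^2/2\tau^2}\,e^{-it(H^{(n)}-z_n)}
$$
is within $e^{-G_n}$ of $|u_n\rangle\langle u_n|$. Apply it to $\Omega$. Lemma S3 controls the times $|t|\le e^{G_n}$, and the remaining times have Gaussian weight at most $\tau^2e^{-2G_n}$. Hence
$$
\|P_\partial u_n\|\le Ce^{-G_n/2}.
$$

On any longer chain, including $\mathbb Z$, the residual of $u_n$ at $z_n$ comes only from hops through the walls. It is at most $J\|P_\partial u_n\|\le e^{-G_n/3}$, which is much smaller than $r_{n+1}$. Property (I) at scale $n+1$ now gives an eigenpair with
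$$
\|u_{n+1}-u_n\|\le2e^{-G_n/3}/r_{n+1}\le e^{-G_n/4},\qquad|z_{n+1}-z_n|\le e^{-G_n/3}.
$$
Since $\sum_ne^{-G_n/4}\ll N^{-N}$, the inductive assumptions hold for all $n$.

Thus $u_n\to u$ and $z_n\to z$, while $(H-z_n)u_n\to0$ on $\mathbb Z$. As $H$ is closed, $Hu=zu$. Finally, $\|u-\varphi\|\le2N^{-N/13}\le N^{-N/14}$. ∎

## S.VII. Proof of Proposition 2

We need an eigenvector with small $\langle q\rangle$ for each of $h(V)$ and $h(-V)$. In this section constants depend only on $J$ and $E$.

### A. Strong tilt

Let $|V|<E$. The ground state of $h(V)$ has energy at most $\langle\emptyset,h\emptyset\rangle=0$. Using $q\le|\lambda|$,
$$
0\ge(E-|V|)\langle|\lambda|\rangle-J\langle|\lambda|\rangle^{1/2}.
$$
So $\langle q\rangle\le J^2/(E-|V|)^2$ for each edge. This proves (a).

### B. Strong interaction

A diagram has $2q+1$ neighbors, and $2q+1\le3q$ unless it is empty. Treating the hop from $\emptyset$ separately, every unit vector satisfies
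$$
|\langle A+A^\dagger\rangle|\le2\langle q\rangle^{1/2}+3\langle q\rangle .\tag{S.9}
$$
The first term is absent on $\emptyset^\perp$. As $V\to-\infty$, the ground state therefore obeys $|V|\langle q\rangle\le J\langle q\rangle^{1/2}+\frac32J\langle q\rangle$. Hence $\langle q\rangle=O(J^2/V^2)$.

For $V\to+\infty$, take $V\in I_m=[2mE,2(m+1)E]$ with $m$ large. Let $\phi_m$ be a normalized top eigenvector of the compression $h_m$ of $h$ to $|\lambda|\le m$. Its eigenvalue satisfies $\nu(V)\ge0$.

On this space $E|\lambda|\le Vq/2$. So (S.9) gives $\langle q\rangle_{\phi_m}=O(J^2/V^2)$ and $\nu\le C$. It also gives $\nu-h_m\ge V/4$ on $\emptyset^\perp$. The recursion of Section S.II.B, with $F=|\lambda|$, becomes
$$
t_j\le\frac{2J\sqrt m}{V}\,t_{j-1}\le\frac{J}{E\sqrt m}\,t_{j-1}.
$$
Therefore $\|(h-\nu)\phi_m\|\le m^{-m/2+o(m)}$.

Let $h'$ be the compression of $h$ to $\emptyset^\perp$. Its ordered eigenvalues decrease in $V$ at rate at least $1$, because $q\ge1$ there. The function $\nu$ decreases at rate at most $1/2$. By (S.1), only $e^{O(m)}$ of the ordered eigenvalues can come within distance $1$ of $\nu$ on $I_m$.

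Put $r=m^{-m/4}$. It follows that $\operatorname{dist}(\nu,\operatorname{spec}h')>r$ outside a subset of $I_m$ of measure at most $4re^{O(m)}$. These measures are summable in $m$.

For the remaining $V$, the operator $h$ has at most one eigenvalue in $[\nu-r,\nu+r]$. Otherwise that spectral subspace would contain a unit vector $v\perp\emptyset$ with $\|(h'-\nu)v\|\le r$. So $h$ has a normalized eigenvector $\phi$ with $\|\phi-\phi_m\|\le m^{-m/4+o(m)}$.

By (S.1) and $q^2\le2|\lambda|$, both $\|q\phi\|$ and $\|q\phi_m\|$ are $O(m)$. Hence
$$
\langle q\rangle_\phi=\langle q\rangle_{\phi_m}+m^{-m/4+o(m)}=O(J^2/V^2).
$$
Combining the two signs of $V$ proves (b). ∎
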